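\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\so}{\mathsf o}
\newcommand{\scl}{\mathsf c}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\PSS}{\mathrm{PSS}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}

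\begin{document}

\title{A short proof of the local-to-global principle\\ for Abouzaid's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ganatra, Pardon, and Shende that Abouzaid's generation criterion can be checked on a homology hypercover by Liouville sectors.
We realize the Floer complexes of a sector as the negative action parts of Floer complexes of the ambient manifold.
All the local invariants then become subcomplexes of a single complex, and the theorem follows by Mayer--Vietoris.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Ganatra--Pardon--Shende \cite{GPS}.
Their proof confines holomorphic curves to sectors, coherently over a whole diagram of sectors.
Ours obtains this coherence from the action filtration.

\subsection{The local-to-global principle}

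Let $X^{2n}$ be a Liouville manifold.
A \emph{Liouville sector} in $X$ is a properly embedded codimension zero submanifold-with-boundary $Y$, cylindrical at infinity, along whose boundary some Hamiltonian vector field, linear at infinity, points outward.
It has a wrapped Fukaya category $\W(Y)$, and each full subcategory $\F\subseteq\W(Y)$ has an open-closed map
\[
\OC:HH_\bullet(\F)\to SH^{\bullet+n}(Y,\partial Y).
\]
When $Y=X$ and the image contains the unit, the objects of $\F$ are said to satisfy \emph{Abouzaid's criterion}; they then split-generate $\W(X)$ \cite{Ab}.
An increasing family of sectors $X_\sigma\subseteq X$ over a poset $\Sigma$ is a \emph{homology hypercover} if the fundamental class of $X$ lifts along the map of Borel--Moore chains $\hocolim_\sigma C_\bullet^\BM(X_\sigma)\to C_\bullet^\BM(X)$.

\begin{theorem}[{\cite[Theorem 1.2]{GPS}}]\label{main}
Suppose $\{X_\sigma\}_{\sigma\in\Sigma}$ is a homology hypercover of $X$ by Liouville sectors, and $\F_\sigma\subseteq\W(X_\sigma)$ are full subcategories whose sets of objects $F_\sigma$ increase with $\sigma$.
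If every map $\OC:HH_\bullet(\F_\sigma)\to SH^{\bullet+n}(X_\sigma,\partial X_\sigma)$ is an isomorphism, then Abouzaid's criterion holds for $\bigcup_\sigma F_\sigma$.
\end{theorem}

Coefficients lie in any commutative ring, and gradings in $\mathbb Z/2$.

\subsection{Sectors and the action filtration}

The theorem is formal once the open-closed maps, and the maps from Borel--Moore chains to symplectic cochains, are coherently functorial in $\sigma$ at chain level.
Establishing this takes up most of \cite[\S\S3--5]{GPS}.
There, curves are kept inside a sector by Floer data of a special form near its boundary.
The boundaries of different sectors may cross, so one choice of data does not serve for all of them.
One is led to a space of Floer data for each chain of sectors, and to homotopy colimits nested up to four deep.

We let the curves go anywhere in $X$.
The characteristics of $\partial Y$ never close up, so a Hamiltonian can climb an arbitrarily high step across $\partial Y$ without acquiring new orbits.
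If the step is high, and the Hamiltonian is small and negative outside $Y$, then \emph{the generators inside $Y$ are exactly those of negative action}.
Monotone continuation maps preserve negativity of action for every almost complex structure.
It is therefore enough to choose one increasing family of Hamiltonians on $X$.
This yields a single complex in which the pushforward maps and the open-closed maps are all inclusions of subcomplexes.
Curves are confined only in order to recognize the cohomology of these subcomplexes, and that is done one sector at a time (Proposition \ref{local}).

Two further shortcuts come from one scale-invariant estimate (Lemma \ref{small}).
First, it gives compactness for linear interpolations of Hamiltonians.
The Hamiltonians for all higher homotopies are thus given by a formula, and no coherent dissipation data are needed.
Second, it shows that the Piunikhin--Salamon--Schwarz map \cite{PSS} sends chains in a sector to orbits of negative action (Lemma \ref{cap}).
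This replaces the comparison of Floer and Morse theory in families.

\begin{remark*}
Action windows were used to attach Floer groups to subsets by Floer--Hofer \cite{FH} and Cieliebak--Floer--Hofer \cite{CFH}, and to separate inner from outer orbits by Viterbo \cite{V}.
Uljarevi\'c \cite{U} defines related ambient groups for open subsets of the contact boundary.
Oh \cite{Oh} avoids dissipativity in a different way, by constructing special Floer data on each sector which obey a maximum principle.
Our estimate applies monotonicity to the graph of a solution, as do Groman \cite{Gr} and \cite{GPS}; for related bounds for linear Hamiltonians, see Merry--Uljarevi\'c \cite{MU} and Bro\'ci\'c--Cant \cite{BC}.
The coordinates near $\partial Y$, their use to exclude orbits and to confine curves, and the encoding of higher homotopies by points on a line all follow \cite{GPS}; we supply the proofs we need.
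\end{remark*}

\subsection{Background assumed}\label{background}

We use the monotonicity inequality, recalled in \S\ref{smallsec}, and the standard foundations of exact Floer theory \cite{FHS,Se,AS,Ab} in the following form.
Suppose the asymptotics are non-degenerate and the solutions have bounded energy and stay in a compact set.
Then generic domain-dependent almost complex structures, chosen consistently with gluing, make all solutions of positive energy regular.
Regular moduli spaces are oriented relative to the orientation lines of their ends.
Those of dimension zero are finite, and the ends of those of dimension one are the broken curves and the curves over the boundary of the space of domains.
We suppress the resulting signs.

From \cite{GPS} we take only what gives Theorem \ref{main} its meaning.
The map $\OC$ is defined there on a group $HH_\bullet(\OO,\B)$ isomorphic to $HH_\bullet(\F)$, and it does not depend on the auxiliary choices in its definition.
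We do not reprove these two facts about a single sector, which the statement presupposes.
They serve only to translate Theorem \ref{main} into Theorem \ref{explicit}, in which the maps and choices are explicit.
The proof of Theorem \ref{explicit} quotes no lemma of \cite{GPS}.

\section{Floer complexes of negative action}\label{ambient}

In this section we associate a complex to any increasing family of Hamiltonians on $X$.
Sectors play no role.

\subsection{Notation}

Write $\lambda$ for the Liouville form, $\omega=d\lambda$, and $Z$ for the Liouville vector field.
Our convention is $\omega(X_H,\cdot)=-dH$, and $\Phi_H$ is the time one map.
A function $f$ has \emph{degree $w$} if $Zf=wf$ outside a compact set, and is \emph{linear} if it has degree one.
\emph{Cylindrical} means $Z$-invariant outside a compact set.
Almost complex structures are compatible and cylindrical.
Lagrangians are exact, cylindrical, and spin, with primitives $df_L=\lambda|_L$.

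Fix an almost complex structure, with metric $g$, and a function $\rho\geq1$ of degree $\frac12$.
Near infinity $g$ is a cone metric, and $\rho$ is comparable to the radius.
Scaling by the Liouville flow gives three facts.
A function of degree $w$ satisfies $|\nabla^jf|\leq C\rho^{2w-j}$.
Disjoint closed cylindrical sets stay at distance at least $c\rho$ from each other.
The balls of radius $c\rho(x)$ about points $x$, rescaled to unit size, have uniformly bounded geometry, as do their intersections with a fixed Lagrangian.

\begin{definition}
A Hamiltonian $H:S^1\times X\to\RR$, where $S^1=\RR/\mathbb Z$, is \emph{tame} if $\nabla dH$ is bounded.
It is \emph{non-degenerate} if its one-periodic orbits are non-degenerate and $d(\Phi_Hx,x)\geq c>0$ near infinity.
It is \emph{non-degenerate for $(L,L')$} if $\Phi_HL\pitchfork L'$ and $d(\Phi_Hx,L')\geq c>0$ for $x\in L$ near infinity.
\end{definition}

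A tame Hamiltonian satisfies $|H|\leq C\rho^2$ and $|dH|\leq C\rho$, and its flow is uniformly bi-Lipschitz for bounded times.
Linear Hamiltonians are tame.
For them $\Phi_HL\pitchfork L'$ already implies non-degeneracy for $(L,L')$, because transverse cylindrical Lagrangians are disjoint near infinity.

\subsection{Curves of small energy}\label{smallsec}

We consider the equation
\begin{equation}\label{floer}
(du-V)^{0,1}_J=0,\qquad\text{with energy}\quad E(u)=\tfrac12\int|du-V|_J^2,
\end{equation}
where $V$ is a one-form on the domain with values in vector fields on $X$.
Call the domain-dependent $J$ \emph{$\Lambda$-bounded} if its metrics lie strictly between $\Lambda^{-1}g$ and $\Lambda g$.

We use monotonicity in the following form \cite[Propositions 4.3.1 and 4.7.2]{Si}.
Suppose a metric, a symplectic form $\Omega$, and a Lagrangian have bounded geometry, and $\tilde J$ is bounded with $\Omega(v,\tilde Jv)\geq c|v|^2$.
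Consider a non-constant $\tilde J$-holomorphic curve which is proper in a ball of radius $r\leq r_0$, passes through its center, and has its boundary (if any) on the Lagrangian.
Then its area is at least $c_0r^2$.
The constants $r_0,c_0>0$ depend only on the bounds just listed, and not on derivatives of $\tilde J$.

\begin{lemma}\label{small}
Given $\Lambda$ and a Lagrangian $L$, there are $\eta_0,C>0$ with the following property.
Let $B$ be the unit disk, or the unit half-disk with boundary condition $L$ along its diameter.
Let $u:B\to X$ solve \eqref{floer} with $\Lambda$-bounded $J$, and let $z_0\in\frac12B$ and $m=\rho(u(z_0))$.
If $0<\eta\leq\eta_0$ and
\[
|V|\leq\eta\rho,\qquad E(u)\leq\eta^2m^2,
\]
then $u(\frac12B)$ lies within distance $C\eta m$ of $u(z_0)$.
\end{lemma}

\begin{proof}
Multiply $\omega$ and $g$ by $(\eta m)^{-2}$, and let $U$ be the ball of radius $c/\eta$ about $u(z_0)$ in the new metric.
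Then $U$ has uniformly bounded geometry, $|V|\leq2$ on $U$, and $E(u)\leq1$.
So the part of the graph of $u$ in $B\times U$ has uniformly bounded area.
It is holomorphic for
\[
\tilde J(\xi,v)=\bigl(j\xi,\;J(v-V\xi)+Vj\xi\bigr).
\]
For $\Omega=A\,dx\wedge dy+\omega$ we have $\Omega((\xi,v),\tilde J(\xi,v))\geq A|\xi|^2+\Lambda^{-1}|v|^2-C|\xi||v|$.
Hence monotonicity applies with uniform constants once $A=A(\Lambda)$ is large.

Suppose $u(\frac12B)$ reaches an integer distance $l\leq c/\eta-1$ from $u(z_0)$.
Being connected, it contains points at distances $1,\dots,l$.
Balls of a fixed small radius about the corresponding points of the graph are disjoint, and each contains a definite amount of area.
Thus $l\leq C$.
For small $\eta$ this is less than $c/\eta-2$, so $u(\frac12B)$ stays within distance $C+1$ of $u(z_0)$.
\end{proof}

\subsection{Holomorphic curves}\label{curves}

A \emph{poset of Lagrangians} is a countable poset $\OO$ labelled by Lagrangians, such that the members of any chain are pairwise transverse and have no triple points.

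\begin{definition}
A \emph{Floer diagram} consists of the following.
\begin{itemize}
\item A countable poset $P$ in which each element has finitely many predecessors, and a downward closed subset of \emph{open} elements. The other elements are called \emph{closed}.
\item Finite subsets $S_\alpha\subseteq\OO$ for open $\alpha$, increasing with $\alpha$.
\item Tame Hamiltonians $H_\alpha$ for all $\alpha$, with $H_\alpha\leq H_{\alpha'}$ when $\alpha<\alpha'$. We require $H_\alpha$ to be non-degenerate if $\alpha$ is closed, and non-degenerate for all pairs from $S_\alpha$ if $\alpha$ is open.
\end{itemize}
\end{definition}

The \emph{generators} at a closed $\alpha$ are the one-periodic orbits $x$ of $H_\alpha$, with action $\A(x)=\int(x^*\lambda-H_\alpha\,dt)$.
The generators at an open $\alpha$ are the words $x\otimes y_1\otimes\dots\otimes y_p$.
Here $p\geq0$, $L_0>\dots>L_p$ lie in $S_\alpha$, $y_j\in L_{j-1}\cap L_j$, and $x$ is a time one chord of $H_\alpha$ from $L_p$ to $L_0$.
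A chord from $L$ to $L'$ has action $\int(x^*\lambda-H\,dt)+f_L(x(0))-f_{L'}(x(1))$, intersection points being chords of $H=0$.
The action of a word is the sum over its letters.
There are finitely many generators at each $\alpha$.
\emph{Let $CF_\alpha$ be the span of those of negative action}, with the degrees of words shifted by $n$.

Fix a non-decreasing function $\beta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Fix a non-decreasing degree one map $\varphi:S^1\to S^1$ equal to $0$ near $0$, and put $\theta=d\varphi(t)$.
For a chain $\alpha_0<\dots<\alpha_k$ and real numbers $s_1\geq\dots\geq s_k$, consider \eqref{floer} on $\RR_s\times S^1_t$ with
\begin{equation}\label{interp}
V=X_{H_s(\varphi(t),\cdot)}\otimes\theta,\qquad
H_s=H_{\alpha_0}+\sum_{j=1}^k\beta(s_j-s)\,(H_{\alpha_j}-H_{\alpha_{j-1}}).
\end{equation}
The input is at $s=+\infty$.
We shall define $\ff_{\alpha_0\dots\alpha_k}:CF_{\alpha_0}\to CF_{\alpha_k}$ by counting rigid solutions, with the $s_j$ and all boundary punctures free to move, modulo translation.
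The domain is as follows.
\begin{itemize}
\item If all $\alpha_j$ are closed, it is the cylinder.
\item If all $\alpha_j$ are open, cut the cylinder along $t=0$ to get a strip.
The chord $x$ is the input, an initial segment of $y_1,\dots,y_p$ sits at punctures on $t=1$, and a final segment sits at punctures on $t=0$.
The output chord replaces these letters.
When $k=0$ we also count the holomorphic polygons which replace consecutive $y_j$ by their $A_\infty$ product.
\item Otherwise, let $\alpha_j$ be the first closed element, and cut along $\{t=0,\ s\geq s_j\}$.
All of $y_1,\dots,y_p$ sit at punctures on the two sides of the cut.
This slit cylinder (compare Albers \cite{Al}) is conformally a disk with one boundary and one interior puncture.
It carries no singularity at the tip, since $V$ vanishes near the cut.
\end{itemize}
Thus $\ff_\alpha$ is the Floer differential, or the reduced Hochschild differential of the directed category $S_\alpha$ with coefficients in the bimodule $CF^\bullet(-,-;H_\alpha)$.
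Each $\ff_{\alpha\alpha'}$ is a continuation map or an open-closed map.

Stokes' theorem gives
\begin{equation}\label{energy}
E(u)=\A(\text{input})-\A(\text{output})+\int(\partial_sH_s)(u)\,ds\wedge\theta .
\end{equation}
Since $\partial_sH_s\leq0$, the energy is bounded and action does not increase.
In particular, generators of non-negative action arise neither as outputs nor in breakings.

\subsection{Compactness and transversality}

\begin{proposition}\label{compact}
For each of these families of domains and each $E<\infty$, the solutions of energy at most $E$ lie in one compact subset of $X$.
This remains true for any other interpolations $H_s$ with $|dH_s|\leq C\rho$.
\end{proposition}

\begin{proof}
Each domain consists of boundedly many thick pieces, of bounded geometry and diameter, and of thin pieces which include the ends.
A thin piece is a standard strip or cylinder carrying a single non-degenerate Hamiltonian $H$, possibly zero.
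As the flow of $H$ is bi-Lipschitz, on a thin piece we have
\[
d\bigl(\Phi_Hu(s,0),u(s,1)\bigr)^2\leq C\int_0^1|\partial_tu-V(\partial_t)|^2\,dt .
\]
The left side is bounded below when $u(s,0)$ lies outside a certain compact set.
By the energy bound, every point of the domain is therefore within bounded distance of a point mapped into that set.

Fix a small $\eta$.
On a disk or half-disk $B$ of small enough fixed radius, rescaled to unit size, we have $|V|\leq\eta\rho$.
Apply Lemma \ref{small} at the point of $\frac12B$ where $\rho\circ u$ is largest.
Since $\rho$ is Lipschitz, we obtain
\[
\max_{\frac12B}\rho\circ u\leq\max\Bigl(\sqrt E/\eta,\;2\min_{\frac12B}\rho\circ u\Bigr).
\]
Iterating along a chain of boundedly many such disks bounds $\rho\circ u$.
\end{proof}

Call a Floer diagram \emph{generic} if, for inputs of negative action, zero energy occurs only for strips and cylinders without further punctures and with $H_{\alpha_0}=H_{\alpha_k}$.
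These are the trivial solutions, which are regular.
For a generic diagram we may thus choose almost complex structures as in \S\ref{background}, and the maps $\ff$ are defined.
We may choose them $2$-bounded, since this condition cuts out a contractible open set of complex structures on each tangent space.

Formula \eqref{interp} forgets $\alpha_j$ when $s_j=s_{j+1}$, and splits at $\alpha_j$ when $s_j-s_{j+1}\to\infty$.
Colliding boundary punctures produce the polygon terms of the differential.
The ends of the one-dimensional moduli spaces therefore give
\begin{equation}\label{coherence}
\sum_{j=0}^k\pm\,\ff_{\alpha_j\dots\alpha_k}\ff_{\alpha_0\dots\alpha_j}+\sum_{j=1}^{k-1}\pm\,\ff_{\alpha_0\dots\widehat{\alpha_j}\dots\alpha_k}=0 .
\end{equation}
In particular $\alpha\mapsto H^\bullet CF_\alpha$ is a functor on $P$.

\begin{lemma}\label{indep}
Up to isomorphism, this functor does not depend on the almost complex structures.
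\end{lemma}

\begin{proof}
We use a version of the doubling trick of \cite[(10a)]{Se}.
Replace each $L\in\OO$ by two adjacent copies $L^0<L^1$.
Declare that they have a single intersection point $e_L$, of degree and action zero.
As an input, $e_L$ stands for a boundary marked point at which nothing is required of the map.
Since chains are strict, $e_L$ is never an output.
The constructions above therefore go through; the new solutions of zero energy are trivial strips with marked points, and these are regular.

Form the diagram over $P\times\{0,1,2\}$, where $0,1<2$, which has Hamiltonian $H_\alpha$ at each $(\alpha,i)$.
For open $\alpha$, use copy $i$ of $S_\alpha$ when $i=0,1$, and both copies when $i=2$.
Put two given systems of almost complex structures over $i=0$ and $i=1$, and extend generically.
It suffices to show that $CF_{(\alpha,i)}\to CF_{(\alpha,2)}$ is a quasi-isomorphism for $i=0,1$.

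Pass to the associated graded of the finite action filtration, which counts only solutions of zero energy.
For closed $\alpha$, the map becomes the identity.
For open $\alpha$, the differential now only absorbs a letter $e_L$ into its left or right neighbor.
The lifts of a word involving $p+1$ Lagrangians thus span the cellular complex of $[0,1]^{p+1}$, each Lagrangian contributing vertices $L^0,L^1$ and an edge $e_L$.
Our map is the inclusion of a vertex.
\end{proof}

\subsection{Homotopy colimits}

For $Q\subseteq P$, let $\K(Q)$ be spanned by the symbols $w[\alpha_0\dots\alpha_k]$ with $\alpha_0<\dots<\alpha_k$ in $Q$ and $w\in CF_{\alpha_0}$.
By \eqref{coherence} it has a differential
\[
w[\alpha_0\dots\alpha_k]\longmapsto\sum_{j=0}^k\pm\,\ff_{\alpha_0\dots\alpha_j}(w)[\alpha_j\dots\alpha_k]+\sum_{j=1}^k\pm\,w[\alpha_0\dots\widehat{\alpha_j}\dots\alpha_k].
\]
Each $\K(Q)$ is a subcomplex of $\K(P)$.

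\begin{lemma}\label{directed}
If $Q$ is directed, then $H^\bullet\K(Q)=\varinjlim_{\alpha\in Q}H^\bullet CF_\alpha$, naturally in $Q$.
\end{lemma}

\begin{proof}
For a cocycle $w$, the differential of $w[\alpha\alpha']$ shows that $w[\alpha]$ and $\ff_{\alpha\alpha'}(w)[\alpha']$ are cohomologous.
This defines a map from right to left.
As $Q$ is the directed union of the finite posets $Q_{\leq\mu}$, we may assume that $Q$ is finite with a maximum $\mu$.
Filter $\K(Q)/CF_\mu[\mu]$ by $\alpha_0$.
The graded pieces are the $CF_\alpha$ with $\alpha\neq\mu$, tensored with the augmented chain complex of the nerve of $Q_{>\alpha}$.
That nerve is a cone, so they are acyclic.
\end{proof}

\section{Floer theory of a single sector}

In this section we fix a sector $Y\subseteq X$ and express its open-closed map through the complexes of \S\ref{ambient}.

\subsection{Coordinates near the boundary}

Let $I_1$ be linear with $X_{I_1}$ pointing out of $Y$.
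Equivalently, its derivative $I_1'$ along the oriented characteristics of $\partial Y$ is positive.
Put $r=c\rho^2$, with $c$ so small that $|r'|\leq I_1'$.
The function $I=I_1(I_1^2+r^2)^{-1/4}$ has degree $\frac12$, and
\[
I'=(I_1^2+r^2)^{-5/4}\bigl((\tfrac12I_1^2+r^2)I_1'-\tfrac12I_1rr'\bigr)>0 .
\]
So $X_I$ also points outward.
Any such $I$ determines a function $R$ on a cylindrical neighborhood of $\partial Y$ in $X$, by $R|_{\partial Y}=0$ and $X_IR=-1$.
Then $R$ has degree $\frac12$, is positive on the inner side, and satisfies
\begin{equation}\label{drift}
X_RI=1 .
\end{equation}
We are free to replace $(R,I)$ by $(cR,I/c)$.
Call $J$ \emph{adapted} to $\partial Y$ if $R+iI$ is $J$-holomorphic on a strip $\{0\leq R\leq\varepsilon\}$.
Such $J$ form a contractible space: one sets $JX_R=X_I$ and chooses $J$ freely on the symplectic complement of these two vectors.

\begin{lemma}\label{barrier}
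Suppose that on $\{0\leq R\leq\varepsilon\}$ the structure $J$ is adapted and $V=X_R\otimes\theta$ for a closed one-form $\theta$, possibly zero.
A solution whose boundary values and asymptotics lie in $Y\setminus\{R\leq\varepsilon\}$ stays in $Y\setminus\{R<\varepsilon\}$.
\end{lemma}

\begin{proof}
Let $\zeta$ equal $-1$ outside $Y$, equal $0$ in $Y$ beyond the strip, and be a function of $R$ with $\zeta'>0$ in between.
Pull everything back by $u$.
Over the strip, $dR+i(dI-\theta)$ has type $(1,0)$.
Since $\zeta\circ u$ has compact support in the interior of the domain,
\[
\int\zeta'\,|dR|^2=\int d\zeta\wedge(dI-\theta)=0 .
\]
Hence $\zeta\circ u$ is constant, and so vanishes.
\end{proof}

\subsection{The open-closed map}\label{defsec}

We recall the definition from \cite[\S\S4--5]{GPS}, written in terms of direct limits.

Call a Hamiltonian on $Y$ \emph{admissible} if it is non-degenerate and has the following shape.
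It equals $R$ on a thin strip along $\partial Y$, and is $C^\infty$-bounded on every strip $\{R\leq M\}$.
Away from one such strip, it agrees with a linear Hamiltonian which vanishes to second order along $\partial Y$, with positive normal second derivative.
Admissible Hamiltonians are tame.
The group $SH^\bullet(Y,\partial Y)$ is the direct limit of their Floer groups, for adapted $J$, over the preorder $H\leq H'+\mathrm{const}$.

Fix a slightly smaller sector $Y^-\subseteq Y^\circ$ and a poset $\OO$ of Lagrangians in its interior.
A \emph{wrapping Hamiltonian} is a linear $W\geq0$ supported in the interior of $Y^-$.
Counting strips and polygons in $Y^-$, with $J$ adapted to $\partial Y^-$, defines
\[
HH_\bullet(\OO,\B)=\varinjlim_{S,W}HH_\bullet\bigl(S,CF^\bullet(-,-;W)\bigr),
\]
where $S\subseteq\OO$ is finite and $W$ is non-degenerate for all pairs from $S$.
This model for the source is due to Abouzaid and Ganatra; see \cite[\S5]{GPS}.
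The map
\begin{equation}\label{oc}
\OC:HH_\bullet(\OO,\B)\to SH^{\bullet+n}(Y,\partial Y)
\end{equation}
counts punctured disks in $Y$, with $J$ adapted to $\partial Y$.
Their Hamiltonian passes from $W|_{Y^-}$, extended so as to have the admissible shape near $\partial Y$, to an admissible $H$.

In \cite{GPS} all interpolations $H_s$ are moreover \emph{dissipative}.
This means that $\partial_sH_s$ is bounded above and that, locally in $s$, $H_s$ agrees with one of the two end Hamiltonians on a sequence of shells exhausting the end of $Y$.
The squared widths of the shells, after allowing for the Hamiltonian flow, must have divergent sum.

\subsection{Steep Hamiltonians}

\begin{definition}
A \emph{profile} for $Y$ is a Morse function $h:X\to\RR$, positive on $Y^\circ$ and negative outside $Y$, of the following form.
On an open cylindrical neighborhood $N$ of $\partial Y$ we have $h=q(R)$.
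Here $q'>0$, $q$ is a multiple of $R$ near $0$, and $q$ is a multiple of $R|R|$ near each of $\pm\infty$.
Outside $N$, the function $h$ is linear.
\end{definition}

To construct a profile, patch $q(R)$ to $\pm\rho^2$ with a cutoff function of degree zero, and perturb on a compact set.
Profiles are tame, and satisfy $|h|\geq c\rho^2$ outside any cylindrical neighborhood of $\partial Y$.

\begin{lemma}\label{periods}
The periods of the non-constant closed orbits of a profile are bounded away from zero.
The periods occurring on sufficiently high levels form a set of measure zero.
\end{lemma}

\begin{proof}
For large $v$ we have $Zh=h$ on $\{|h|\geq v\}$.
The Liouville flow carries each closed orbit in this region to one of the same period on a level $h=\pm v$.
On $h=v$ the flow is a Reeb flow, whose periods have measure zero by Sard's theorem.
No closed orbit lies entirely in $N$, since $X_hI>0$ there by \eqref{drift}.
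Every period is therefore attained by an orbit meeting the compact set $\{|h|\leq v\}\setminus N$.
A very short such orbit would lie in a coordinate chart, where periods are at least $2\pi$ divided by the Lipschitz constant of the vector field \cite{Y}.
\end{proof}

Call $h$ \emph{slow} if all these periods exceed $1$ and its critical points are non-degenerate as one-periodic orbits.
Any sufficiently small multiple of a profile is slow.

Fix a slow profile $h$, and normalize $R$ so that $h=R$ near $\partial Y$.
Fix a function $\psi:X\to[0,1]$ of degree zero which vanishes near $Y^-$ and equals $1$ near $X\setminus Y^\circ$.
Choose $\varepsilon$ so small that $h=R$ and $\psi=1$ on $\{|h|\leq2\varepsilon\}$.
Let $\chi$ be non-decreasing, equal to $0$ on $(-\infty,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$.
We use two kinds of Hamiltonians on $X$:
\begin{align}
H&=h+(a-1)\chi(h)h+b\chi(h)+\nu,\label{closedH}\\
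G&=\psi h+b\chi(h)+W.\label{openH}
\end{align}
Here $a\geq1$ is the slope, $b\geq0$ is the height of the step, $\nu$ is a time-dependent perturbation compactly supported in $\{h>2\varepsilon\}$, and $W$ is a wrapping Hamiltonian.
Both $H$ and $G$ are tame, and both equal $h$ on $\{h\leq\varepsilon\}$.

\begin{lemma}\label{steep}
\emph{(i)} For $a=1$ and for almost every $a>1$, and for generic small $\nu$, the Hamiltonian $H$ is non-degenerate for all $b$.
Its orbits outside $Y$ have positive action.
For large $b$, its orbits in $Y$ have negative action.

\emph{(ii)} Let $S\subseteq\OO$ be finite.
For generic $W$, the Hamiltonian $G$ is non-degenerate for all pairs from $S$, and its chords are those of $W$.
For large $b$, all words have negative action.
\end{lemma}

\begin{proof}
(i) Take $a$ outside the null set of Lemma \ref{periods}.
Suppose $x_j\to\infty$ and $d(\Phi_Hx_j,x_j)\to0$.
We may assume that $x_j$ converges to a point of the boundary at infinity of $X$.
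If that point is not a limit of points of $\partial Y$, then $|h(x_j)|\to\infty$.
Rescaling to a fixed level then produces a closed orbit of $h$ of period $a$ on a high level, or of period $1$ on a low one.
Both are excluded.
In the remaining case $R(x_j)=o(\rho(x_j))$.
Inside $N$ the trajectory of $x_j$ preserves $R$ and has speed $O(1+|R|)$, so it stays in $N$ for unit time.
By \eqref{drift}, $I$ increases along it by at least $\inf q'>0$.
This is also a contradiction, since $dI$ is bounded.

By \eqref{drift} again, the invariant set $\{|h|\leq2\varepsilon\}$ contains no closed orbits.
The one-periodic orbits below it are the critical points of $h$, with action $-h>0$.
Those above it are the orbits of $ah+\nu+b$.
For $\nu=0$ they form a compact set, so for generic small $\nu$ they are non-degenerate and finite in number.
They do not depend on $b$, which is subtracted from their actions.

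(ii) Near the invariant set $Y^-$ we have $G=W+b$.
There are finitely many words, and each contains exactly one chord.
\end{proof}

We call $H$, or the pair $(S,G)$, \emph{steep} when it is non-degenerate and $b$ is large in the sense of Lemma \ref{steep}.
Let $T$ be the poset with open elements $\so_1<\so_2<\cdots$, closed elements $\scl_0<\scl_1<\cdots$, and relations $\so_i<\scl_i$.

\begin{proposition}\label{local}
Consider a generic Floer diagram over $T$ which, for $i\geq1$, has a steep $(S_i,G_i)$ at $\so_i$ and a steep $H_i$ at $\scl_i$.
Suppose that the $S_i$ exhaust $\OO$, the $W_i$ are cofinal among wrapping Hamiltonians, and $a_i\to\infty$.
Then, for any regular almost complex structures, the map
\[
\varinjlim_iH^\bullet CF_{\so_i}\to\varinjlim_iH^\bullet CF_{\scl_i}
\]
is isomorphic to \eqref{oc}.
\end{proposition}

\begin{proof}
By Lemma \ref{steep}, the generators of negative action are the words of $W_i$ and the orbits of $H_i$ in $Y$.
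Take almost complex structures adapted to $\partial Y$, and on strips and polygons also to $\partial Y^-$.
By Lemma \ref{barrier}, all curves then stay in $Y$, and all strips and polygons in $Y^-$.
They avoid the regions where $J$ is constrained, so regularity can be achieved.
By Lemma \ref{indep}, we may compute with these structures.

We now have the counts of \S\ref{defsec}, up to a change of Floer data.
To compare data, note that \eqref{energy}, Proposition \ref{compact}, and Lemma \ref{barrier} apply to every interpolation with
\[
|dH_s|\leq C\rho,\qquad\partial_sH_s\leq C,\qquad H_s=R\text{ near }\partial Y
\]
(and with $dH_s=0$ near $\partial Y^-$, in the case of strips).
They continue to apply as one deforms the time parametrization $\varphi$, or isotopes the region of the disk carrying the Hamiltonian term.
The displayed conditions are convex.
So by the usual homotopy argument, the induced maps on cohomology are independent of these choices and compose correctly.

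This class contains dissipative interpolations from $H$ to $H'$.
Indeed, let $\xi:\RR\to[0,1]$ be periodic and equal to each of $0$ and $1$ on long intervals, and pass linearly from $H$ to $H+\xi(\log\rho)(H'-H)$, and then to $H'$.
Our maps therefore agree with those of \S\ref{defsec}.
The class also contains the interpolations which add or remove the bounded function $b\chi(h)$, so the steps change nothing.
Finally, the Hamiltonians $H_i-b_i\chi(h)$ are admissible on $Y$.
They are cofinal, because every admissible Hamiltonian is $O(1+h)$.
\end{proof}

\section{The local-to-global argument}

We now assemble the sectors into one Floer diagram and locate the unit in it.
Let $\{X_\sigma\}$ be a homology hypercover indexed by a finite poset $\Sigma$.
Adjoin a maximum $*$ to form $\Sigma^+$, and put $X_*=Y_*^-=Y_*=X$.

\begin{theorem}\label{explicit}
Suppose given sectors $Y_\sigma^-$ and $Y_\sigma$ with
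\begin{equation}\label{nested}
X_\sigma\subseteq Y_\sigma^-\subseteq Y_\sigma^\circ,\qquad Y_\tau\subseteq(Y_\sigma^-)^\circ\quad\text{for }\tau<\sigma .
\end{equation}
Let $\OO_*$ be a poset of Lagrangians, and let $\OO_\sigma\subseteq\OO_*$ be increasing subposets whose Lagrangians lie in $(Y_\sigma^-)^\circ$.
If \eqref{oc} is an isomorphism for $(Y_\sigma,Y_\sigma^-,\OO_\sigma)$ for all $\sigma\in\Sigma$, then for $\sigma=*$ its image contains the unit.
\end{theorem}

\subsection{From chains to orbits of negative action}

Choose profiles $h_\sigma$ for $Y_\sigma$ with $h_\tau<h_\sigma$ whenever $\tau<\sigma$.
This is possible by induction.
Indeed, any profile $h_\sigma$ is at least $c\rho^2$ on $Y_\tau$, while $h_\tau\leq-c\rho^2$ outside $Y_\sigma^\circ$.
So it suffices to compose $h_\sigma$ with a diffeomorphism of $\RR$ which is $x/M$ for $x\leq c/2$ and $Mx$ for $x\geq c$, where $M$ is large.

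For small $\delta>0$ the profiles $\delta h_\sigma$ are slow.
Let $H_\sigma=\delta h_\sigma+\nu_\sigma$ be as in \eqref{closedH}, with $a=1$ and $b=0$.
Take $\nu_\sigma$ generic, so that the orbits in $Y_\sigma$ are non-constant and differ from those of $H_\tau$ for $\tau<\sigma$.
Take it so small that $H_\sigma$ increases with $\sigma$, is positive on $Y_\sigma^\circ$, and satisfies
\begin{equation}\label{smallH}
|H_\sigma|\leq A\delta\rho^2,\qquad|dH_\sigma|\leq A\delta\rho ,
\end{equation}
with $A$ independent of $\delta$.

A \emph{cap} for a chain $\sigma_0<\dots<\sigma_k$ in $\Sigma^+$ is a finite energy solution on the plane $(\RR\times S^1)\cup\{+\infty\}$, with
\[
H_s=\beta(-s)H_{\sigma_0}+\sum_{j=1}^k\beta(s_j-s)\,(H_{\sigma_j}-H_{\sigma_{j-1}}),\qquad 0=s_0\geq s_1\geq\dots\geq s_k .
\]
This interpolation is not monotone, since $H_{\sigma_0}$ may be unbounded below.
Nevertheless:

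\begin{lemma}\label{cap}
For sufficiently small $\delta$ and any $2$-bounded $J$, every cap with $u(+\infty)\in X_{\sigma_0}$ and output $x$ satisfies $\A(x)<-\frac12E(u)$.
\end{lemma}

\begin{proof}
Let $D=\{s\geq-1\}\cup\{+\infty\}$ and $m=\max_D\rho\circ u$.
The energy identity gives
\begin{equation}\label{capenergy}
-\A(x)\geq E(u)+\int_DH_{\sigma_0}(u)\,\beta'(-s)\,ds\wedge\theta ,
\end{equation}
where $\beta'(-s)\,ds\wedge\theta$ is a probability measure.
By \eqref{smallH} the integral is at least $-A\delta m^2$.
So we are done if $E(u)>2A\delta m^2$.

Otherwise, regard $D$ as $\frac12B$ for a concentric disk $B$.
Since $H_s$ is a convex combination of $0$ and the $H_{\sigma_j}$, we have $|V|\leq C\delta\rho$ on $B$.
Lemma \ref{small} with $\eta=\sqrt{2A\delta}$ shows that $u(D)$ has diameter $O(\sqrt\delta\,m)$.
In particular $\rho(u(+\infty))\geq m/2$.
Each point $y\in X_{\sigma_0}$ is at distance at least $c\rho(y)$ from $X\setminus Y_{\sigma_0}^\circ$.
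So for small $\delta$ we have $u(D)\subseteq Y_{\sigma_0}^\circ$, and the integral in \eqref{capenergy} is positive.
\end{proof}

Fix such a $\delta$.

\subsection{Construction of the diagram}

\begin{lemma}\label{diagram}
There is a generic Floer diagram over $\Sigma^+\times T$ which has $H_\sigma$ at $(\sigma,\scl_0)$, and whose restriction to each $\{\sigma\}\times T$ is as in Proposition \ref{local} for $(Y_\sigma,Y_\sigma^-,\OO_\sigma)$.
\end{lemma}

\begin{proof}
Enumerate $\OO_*$, and let $S_{(\sigma,\so_i)}$ consist of those of its first $i$ elements which lie in $\OO_\sigma$.
We choose the Hamiltonians by induction over the poset, using the slow profile $h=\delta h_\sigma$ over $\sigma$.
Each must dominate finitely many predecessors.

A predecessor over $\tau<\sigma$ equals $\delta h_\tau\leq\min(0,h)\leq\psi h$ outside $Y_\tau$, and is $O(\rho^2)$ on $Y_\tau\subseteq(Y_\sigma^-)^\circ$.
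It is therefore dominated by \eqref{openH} once $W$ is large.
Open predecessors over $\sigma$ are dominated by increasing $W$ and $b$.
Every predecessor, of either kind, is at most $h+C\chi(h)h$.
It is therefore dominated by \eqref{closedH} once $a$ is large and $\nu$ is small.

We may enlarge $W$ and $a$ at will, which gives cofinality.
Choose $W$ and $\nu$ generically, so that the new chords and the new orbits in $Y_\sigma$ differ from all earlier chords and orbits, and no chord has an endpoint on two Lagrangians of a chain.
This makes the diagram generic.
Lastly, increase $b$ to achieve steepness.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}

Let $\Z=\bigoplus C_\bullet^\BM(X_{\sigma_0})[\sigma_0\dots\sigma_k]$, summed over the chains $\sigma_0<\dots<\sigma_k$ in $\Sigma^+$, be the homotopy colimit of the complexes of smooth locally finite chains.
By hypothesis there is a cycle $z\in\Z$, involving only chains in $\Sigma$, whose image $z_*\in C_{2n}^\BM(X)$ represents $[X]$.
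Appending $*$ to each of its chains gives a homology between $z$ and $z_*[*]$.
Replace $\Z$ by the subcomplex built from the countably many simplices occurring in $z$ and their faces.

Take the diagram of Lemma \ref{diagram}, with generic $2$-bounded almost complex structures, and extend these generically and consistently to caps.
For $\gamma\in C_\bullet^\BM(X_{\sigma_0})$, let $\pp_{\sigma_0\dots\sigma_k}(\gamma)$ count the rigid caps with $u(+\infty)$ on $\gamma$.
By Lemma \ref{cap}, their outputs lie in $CF_{(\sigma_k,\scl_0)}$ and their energies are bounded.
The proof of Proposition \ref{compact} confines them to a compact set, so only finitely many simplices contribute.
None has zero energy, since no orbit of negative action is constant.

The ends of a one-dimensional space of caps come from $\partial\gamma$, from the collisions $s_j=s_{j+1}$, and from breaking.
Abbreviating $(\sigma,\scl_0)$ to $\sigma$, we get
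\[
\sum_{j=0}^k\pm\,\ff_{\sigma_j\dots\sigma_k}\pp_{\sigma_0\dots\sigma_j}(\gamma)=\pp_{\sigma_0\dots\sigma_k}(\partial\gamma)+\sum_{j=0}^{k-1}\pm\,\pp_{\sigma_0\dots\widehat{\sigma_j}\dots\sigma_k}(\gamma).
\]
This says that
\[
\PSS:\Z\to\K(\Sigma^+\times T),\qquad\gamma[\sigma_0\dots\sigma_k]\mapsto\sum_{j=0}^k\pm\,\pp_{\sigma_0\dots\sigma_j}(\gamma)[\sigma_j\dots\sigma_k]
\]
is a chain map.
The cycle $z_*$ covers a generic point with total multiplicity one.
So $\pp_*(z_*)$ is the count of unconstrained caps, which by definition represents the unit of $SH^\bullet(X)=H^\bullet\K(\Sigma^+\times T)$.
It follows that \emph{the unit is represented by the cocycle $\PSS(z)$, which lies in $\K(\Sigma\times T)$}.

Let $T^\so\subseteq T$ be the set of open elements.
For downward closed $\Delta\subseteq\Sigma^+$, consider the inclusion
\begin{equation}\label{inclusion}
\K(\Delta\times T^\so)\subseteq\K(\Delta\times T),
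\end{equation}
and call the quotient $\overline\K(\Delta)$.
When $\Delta=\Sigma^+_{\leq\sigma}$, the two posets in \eqref{inclusion} are directed, with cofinal sequences $(\sigma,\so_i)$ and $(\sigma,\scl_i)$.
By Lemma \ref{directed} and Proposition \ref{local}, the inclusion then induces the open-closed map of $Y_\sigma$.
So $\overline\K(\Sigma_{\leq\sigma})$ is acyclic for every $\sigma\in\Sigma$.

A chain lies in a downward closed set exactly when its last element does.
If $\sigma$ is maximal in a downward closed $\Delta\subseteq\Sigma$, we therefore have an exact sequence
\[
0\to\overline\K(\Sigma_{<\sigma})\to\overline\K(\Sigma_{\leq\sigma})\oplus\overline\K(\Delta\setminus\sigma)\to\overline\K(\Delta)\to0 .
\]
By induction on the size of $\Delta$, the complex $\overline\K(\Sigma)$ is acyclic.
Hence $\PSS(z)$ is cohomologous to a cocycle in $\K(\Sigma\times T^\so)\subseteq\K(\Sigma^+\times T^\so)$.
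For $\Delta=\Sigma^+$, the inclusion \eqref{inclusion} induces the open-closed map of $X$, which thus hits the unit.\qed

\subsection{Proof of Theorem \ref{main}}

A cycle lifting $[X]$ involves finitely many indices, so we may assume that $\Sigma$ is finite.
Let $F_*$ be the union of all the original $F_\sigma$.

Let $\phi_\sigma^t$ be the flow of a linear Hamiltonian on $X$ whose vector field points out of $X_\sigma$.
Put $Y_\sigma^-=\phi_\sigma^{t_\sigma}(X_\sigma)$ and $Y_\sigma=\phi_\sigma^{2t_\sigma}(X_\sigma)$.
For $\tau<\sigma$ we have $X_\tau\subseteq X_\sigma\subseteq(Y_\sigma^-)^\circ$.
So choosing the $t_\sigma>0$ small, by descending induction, achieves \eqref{nested}.
The map $\phi_\sigma^{2t_\sigma}$ is an isomorphism of Liouville sectors $X_\sigma\to Y_\sigma$, and it moves each Lagrangian of $F_\sigma$ by an exact isotopy within $Y_\sigma$.
The hypothesis of the theorem therefore holds for $F_\sigma$ inside $Y_\sigma$.

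The posets $\OO$ used to define $\OC$ for a collection $F$ are obtained as follows \cite[\S\S3.5--3.7, 5.2]{GPS}.
Start with a poset of Lagrangians $\OO'$ representing exactly the isotopy classes in $F$.
For each element choose a generic cofinal sequence of positive wrappings, inside a second shrinking of the sector.
Order the resulting set $\mathbb Z_{\geq0}\times\OO'$ lexicographically.
For $Y_\sigma$ we take $X_\sigma$ as the second shrinking.
Inductively, we take $\OO'$ to be the union of the $\OO_\tau$ for $\tau<\sigma$ together with representatives of $F_\sigma$.
The resulting posets $\OO_\sigma$ increase with $\sigma\in\Sigma^+$.

With these choices, the hypothesis and conclusion of Theorem \ref{main} are those of Theorem \ref{explicit}.\qed

\end{document}
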